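\documentclass[aps, prd, preprint, tightenlines, nofootinbib]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{A local form of the conflict between anthropic reasoning and observation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If we are typical observers and some civilizations colonize their
galaxies, then we should be colonists, and we are not.  Olum's
derivation of this conflict gives each large civilization a galaxy to
itself and counts observers in one particular way.  I show that neither
restriction is needed.  The fraction of observers in our situation is
at most $1/(1+R)$, where $R$ depends only on our past light cone.  This
holds for any abundance of life and any weighting of spacetime, needs
no model of what happens when expanding civilizations meet, and cannot
be improved.  With Olum's astronomical estimates $R$ is about
$10^{15}p$, where $p$ is the chance that a civilization arising in our
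galaxy in the last billion years would have a colony on the earth
today.  A finite universe weakens the bound by at most a factor of 3,
unless its whole population is less than the effect of one
civilization.  A second bound, of a few parts in a million for slowly
varying weights, holds however suddenly civilizations first appear.
\end{abstract}

\maketitle

\section{The problem}

Why were we born on the planet where our species evolved?  If
civilizations sometimes spread to other stars, shouldn't nearly
everyone be a colonist?  Gott \cite{Gott} raised this difficulty, and
Olum \cite{Olum} made it quantitative.  Following Bostrom
\cite{Bostrom}, he treated us as a random sample of observers.  A
galactic civilization could have $10^9$ times our population, so if a
tenth of existing civilizations are galactic, our position has
probability $10^{-8}$.  Allowing for still larger civilizations, he put
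the figure at $10^{-9}$ or less.  Later work turned this into an
inference about our prospects \cite{KOV,GOV}.  If a fraction $f$ of
civilizations are $\rho$ times larger than the rest, the likelihood of
our position is $1/[1+f(\rho-1)]$ \cite{GOV}.

But this count gives each large civilization a galaxy to itself.  If
one suitable planet in a hundred produces a civilization, and a tenth
of those try to spread, a galaxy has a million would-be empires.  They
cannot all have $10^9$ planets, and they might destroy each other.  The
count also needs a way to define fractions in an infinite universe, and
there are now many rival proposals for that.  Finally, \'Cirkovi\'c
\cite{Cirkovic} has argued that the conflict goes away once we allow
for cosmic evolution.

Competition for space has been studied in models of nucleation and
growth \cite{Olson,Hanson,OlsonOrd,Kipping}, whose anthropic arguments
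concern the civilizations that arise on their own.  Cook \cite{Cook}
explored such a model numerically under several anthropic rules,
including ones that count the colonists.  Each of these models fixes a
law of interaction and a way of counting.  I know of no earlier bound
that is independent of both, and I will derive one here.  The idea is
to stop asking how many planets a civilization could settle, and to ask
instead how many civilizations could have settled this planet.

Divide the habitable part of spacetime into cells $z$, each consisting
of one planet for one year, or for as short a time as one likes.  By a
\emph{seed} $x$ I will mean a potential civilization.  It specifies a
planet, a date, and all the luck that the civilization would have,
including whether and how it would spread.  I take the possible seeds
to form a countable set.  A \emph{history} $H$ is the list of seeds
that are present.  It determines all the observers, through laws of
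interaction which I leave unspecified.  A seed might, for example, come
to nothing because its planet has already been taken.

Each observer belongs to at most one seed.  Call an observer an
\emph{early native} if he or she is one of the first $N_S$ members of a
civilization and is born before it begins to spread.  Call the observer
a \emph{colonist} if born after it has begun to spread.  There may be
other observers as well.  When $x$ is added to the history $H$, let
$m_x(z,H)$ and $n_x(z,H)$ be the numbers of its early natives and of
its colonists born in $z$.

For each cell, choose a set of histories to be called \emph{quiet} at
that cell.  For us the natural choice is those in which nobody has
settled the earth or done anything else that we would have noticed.  An
early native is \emph{alone} if the history, with his or her own seed
removed, is quiet at the cell of birth.  With this choice we are early
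natives, and we are alone.

I need two assumptions.
\begin{enumerate}
\item Seeds occur independently.  The number of copies of $x$ has a
Poisson distribution with mean $\lambda_x$, which may depend on place
and time in any way.  (I will remove this assumption in
Sec.~\ref{sec:correlated}.)
\item There are numbers $a_x(z)$ and $c_x(z)$ such that
\begin{equation}\label{eq:quiet}
m_x(z,H)\le a_x(z),\qquad n_x(z,H)\ge c_x(z)
\qquad\text{whenever $H$ is quiet at $z$.}
\end{equation}
\end{enumerate}
In the simplest cases, verified in Sec.~\ref{sec:competition}, $a_x$
and $c_x$ are just the numbers that $x$ would produce if it had the
universe to itself.  Nothing is assumed about histories that are not
quiet.  Define
\begin{equation}\label{eq:R}
A(z)=\sum_x\lambda_x a_x(z),\qquad
B(z)=\sum_x\lambda_x c_x(z),\qquad
R(z)=\frac{B(z)}{A(z)}.
\end{equation}
Only seeds in the past light cone of $z$ need contribute to these sums.
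Cells with $A=0$ have no early natives who are alone, and we can set
$R=\infty$ there.

How should observers be counted?  Give those born in $z$ any weight
$w(z)\ge0$, subject only to the expected total weight being finite and
nonzero.  The fraction of observers of some kind is their expected
weight divided by the expected total.  Let $D_r$ consist of the early
natives who are alone and are born in cells with $R(z)\ge r$.  The main
result is the following.
\begin{quote}
Under assumptions 1 and 2, for every choice of weights, every law of
interaction and every $r>0$, the fraction of observers in $D_r$ obeys
\begin{equation}\label{eq:main}
P(D_r)\le\frac{1}{1+r}.
\end{equation}
\end{quote}

To prove it, note that a Poisson distribution satisfies
$k\,P(k)=\lambda\,P(k-1)$.  Applying this to each $x$ in turn gives,
for any nonnegative function $F$,
\begin{equation}\label{eq:mecke}
\Big\langle\sum_{x\in H}F(x,H-x)\Big\rangle
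=\sum_x\lambda_x\big\langle F(x,H)\big\rangle ,
\end{equation}
where the brackets denote the average over histories.  This is Mecke's
formula \cite{Mecke}.  Let $Q_z(H)$ be 1 if $H$ is quiet at $z$ and 0
otherwise.  By Eqs.~(\ref{eq:mecke}) and (\ref{eq:quiet}), the expected
number of early natives who are born in $z$ and are alone is
\begin{equation}\label{eq:S}
S(z)=\sum_x\lambda_x\langle Q_z\,m_x\rangle\le\langle Q_z\rangle A(z).
\end{equation}
For the colonists we may discard the histories that are not quiet, so
their expected number is
\begin{equation}\label{eq:L}
L(z)=\sum_x\lambda_x\langle n_x\rangle
\ge\sum_x\lambda_x\langle Q_z\,n_x\rangle\ge\langle Q_z\rangle B(z).
\end{equation}
The effect of all the other civilizations is contained in
$\langle Q_z\rangle$, which may be extremely small and impossible to
calculate.  But it is the same in both expressions.  Thus
$L(z)\ge rS(z)$ in every cell with $R(z)\ge r$.  Multiplying by $w(z)$
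and summing over those cells, we find that the colonists have at least
$r$ times the weight of $D_r$.  The two groups are disjoint, and
Eq.~(\ref{eq:main}) follows.

Only averages over quiet histories entered the proof, so it is enough
that Eq.~(\ref{eq:quiet}) hold on average.  Nor does it matter how many
cells have small $R$, in other epochs or in other parts of a
multiverse.  To know that we belong to $D_r$, we need only estimate $R$
here.

How large is it?  Take our cell to be the earth for one year, and write
$A=N_Sb_0$.  Then $b_0$ is the rate at which civilizations are
appearing on a planet like ours, averaged over the time that they take
to produce $N_S$ members.  Consider $K$ planets from which the earth
could have been reached, and a window of past dates of length $T$.  Let
the mean rate of seeds per planet in that window be $\kappa b_0$.
Suppose that a fraction $p$ of those seeds, added to a quiet history,
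would have a colony here today with at least $\nu$ births per year.
Then $B\ge\nu p\kappa b_0KT$, and so
\begin{equation}\label{eq:estimate}
R\ge\kappa p\,\frac{KT}{\tau},\qquad \tau=\frac{N_S}{\nu}.
\end{equation}
The abundance of life has dropped out.

The remaining inputs are only order-of-magnitude estimates.  Following
Olum, I take $K=10^9$ suitable planets in our galaxy and $10^{10}$
inhabitants in a colony.  With lives of about 80 years,
$\nu=1.2\times10^8$ per year.  About $N_S=1.2\times10^{11}$ humans have
been born \cite{PRB}, so $\tau=10^3$ years.  Allow $10^8$ years for
crossing the galaxy, and take as the window the $10^9$ years before
that.  Then
\begin{equation}\label{eq:number}
R\ge10^{15}\,\kappa p .
\end{equation}
We should expect $\kappa$ to be of order 1.  Even if the rate of seeds
grows as the twelfth power of cosmic time, as in a model with many hard
evolutionary steps \cite{Hanson}, we have
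$\kappa\ge(12.7/13.8)^{12}>1/3$.  So for $p=0.1$ our situation has a
probability of order $10^{-14}$ or less.

Settlers might also come from other galaxies \cite{Armstrong}.  With
$n=10^{-2}$ large galaxies per cubic megaparsec and speed $v=c/2$, the
number in range, averaged over the last $T=10^9$ years, is
$(\pi/3)n(vT)^3\approx4\times10^4$.  For that kind of expansion the
coefficient in Eq.~(\ref{eq:number}) becomes $4\times10^{19}$.

In a sparsely populated universe Eq.~(\ref{eq:estimate}) is Olum's
count, with $\kappa pT/\tau$ as the present ratio of large
civilizations to small ones.  He noticed that long lifetimes would
raise that ratio, and chose not to rely on it.  What is new is that the
entire factor survives when there is no room for all those large
civilizations, and however the observers are weighted.

\section{Possible solutions}

Where could this argument go wrong?  I begin with five ways out that
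the bound and its extensions close or severely restrict, and then turn
to those that remain.

\subsection{Large civilizations get in each other's way}
\label{sec:competition}

Suppose first that civilizations merely compete for space, as in
Refs.~\cite{Olson,Hanson}.  Those that stay at home affect nobody else.
The others send out waves of settlement, all at the same speed.  Each
planet goes to the first wave that reaches it, and natives cease to be
born there.  Call a history quiet at $z$ if no wave has yet reached
that planet.  Then every early native is alone, so the bound applies to
all of them.

A wave that passes through an event can go on to reach anything that a
wave starting from that event could reach.  Thus the settled region is
the union of the regions that the seeds would settle separately.  If
$H$ is quiet at $z$, none of its regions has reached that planet, and
an added seed does there exactly what it would do by itself.  So
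Eq.~(\ref{eq:quiet}) holds with the values for an isolated
civilization.

In this case one can see directly what competition does.  Let colonies
be permanent and reach full size at once, and let $\mu$ be the mean
number of seeds whose waves could have arrived by $z$.  The chance that
none has done so is $e^{-\mu}$, as usual in nucleation theory
\cite{GuthWeinberg,Olson}.  Then $S=N_Sb_0e^{-\mu}$,
$L=\nu(1-e^{-\mu})$ and $R=\nu\mu/(N_Sb_0)$, so
\begin{equation}
\frac{L}{S}=R\,\frac{e^\mu-1}{\mu}\ge R .
\end{equation}
Crowding makes each empire smaller, but it removes natives faster than
it removes colonists.

What if expanding civilizations fight, or merge, or give up when they
see each other?  Continue to suppose that those which would stay at
home affect nobody else, and call a history quiet at $z$ if no
civilization has begun to spread anywhere in the past light cone of
$z$.  An added seed then has no rival in that cone.  By causality its
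effect on $z$ is that of an isolated civilization.  So
Eq.~(\ref{eq:main}) holds for these observers with the same $R$,
whatever happens when rivals meet.

We cannot be sure that our past light cone is as empty as that.  If it
contains expanding civilizations that we have not noticed, we should
use the weaker notion of quiet given earlier.  The only question is
then whether they would have kept a newcomer away from the earth, and
that is included in $p$.

The bound cannot be improved.  Return to waves of a common speed, but
suppose that the members of a civilization can live only where no other
wave has arrived, and that the only observers are early natives and
colonists.  Then $m_x=Q_za_x$ and $n_x=Q_zc_x$, so Eqs.~(\ref{eq:S})
and (\ref{eq:L}) are equalities.  If the weight is confined to cells
with $R=r$, Eq.~(\ref{eq:main}) is an equality too, for any abundance
of life.  Mutual destruction on contact brings us exactly to the bound.

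\subsection{The measure favors small civilizations}

Olum counted the observers at one time in a large sphere.  One could
instead use a cutoff in proper time \cite{Guth} or in scale factor
\cite{DeSimone}, or count the observers in a causal patch
\cite{Bousso}.  Some of these discount the future heavily, and the
future is where most colonists live.  Could that be the answer?

It cannot, because we compared natives with colonists in the same cell.
Provided that civilizations do not alter the geometry enough to move
the cutoff, each of these prescriptions is a choice of $w(z)$.  The
inequality between the two weights holds for each geometry, and so on
average over geometries.  It holds at each value of the cutoff, and so
in any limit.  (Fractions taken in a single history are treated in
Sec.~\ref{sec:finite}.)

Guth \cite{Guth} pointed out that with a proper time cutoff nearly all
civilizations at our level are the first in their neighborhoods.  There
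is no contradiction.  That measure puts its weight at the earliest
possible times, where $R$ is small.  It makes the observers who live
then typical, but it does nothing for observers in a cell with large
$R$.

\subsection{Civilizations do not arise independently}
\label{sec:correlated}

Seeds could be correlated by panspermia or by a shared environment.  So
let histories have any distribution whatever.  Let $\lambda_x(z)$ be
the expected number of copies of $x$ whose removal leaves a history
that is quiet at $z$.  Equation (\ref{eq:quiet}) gives at once
\begin{equation}
S(z)\le\sum_x\lambda_x(z)\,a_x(z),\qquad
L(z)\ge\sum_x\lambda_x(z)\,c_x(z).
\end{equation}
Thus Eq.~(\ref{eq:main}) still holds, with $\lambda_x(z)$ in place of
$\lambda_x$ in Eq.~(\ref{eq:R}).  Correlations matter only to the
extent that they change $\kappa$ and $p$, which now refer to rates
given that the other civilizations have left us alone.

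For example, suppose that planets are independent, but that each has at
most one seed, $x$ occurring with probability $q_x$.  Let a history be
quiet when none of its seeds disturbs $z$, and let $\Pi_j$ be the
probability that planet $j$ does not.  For a seed on planet $j$,
\begin{equation}
\lambda_x(z)=q_x\prod_{k\ne j}\Pi_k=\langle Q_z\rangle\,\frac{q_x}{\Pi_j}.
\end{equation}
Every $\Pi_j$ is at most 1, and the natives all come from our own
planet, $j=0$.  So $R$ is at least $\Pi_0$ times the value found from
the rates $q_x$.  The factor $\Pi_0$ is just the chance that a planet
like ours has not already produced a spreading civilization.

Here the $q_x$ can be averaged over any unknown properties of the
planets.  If intelligence needs some very rare circumstance, all the
$q_x$ are reduced together, and the reduction cancels.

\subsection{It is too early for large civilizations}

\'Cirkovi\'c \cite{Cirkovic} suggests that the universe has only
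gradually become hospitable.  In his model the chance of becoming large
is a product of factors $1-e^{-t/t_i}$, where $t$ is the age of the
galaxy.  Each factor is concave and vanishes at $t=0$, so a time $u$
ago it had at least $1-u/t$ of its present value.  With $t=10^{10}$
years, this is at least 0.89 throughout our window.  It would take
nearly 300 such factors to suppress the past relative to the present by
$10^{15}$.  Otherwise the model works only by making the prospects
small for civilizations that arise today as well.

Perhaps, then, the onset was sudden, as in the phase transition
proposed by Annis \cite{Annis}.  Suppose that the rate of seeds has
been rising by as much as a factor of $e$ every million years.  There
are about $10^7$ stars within 1000 light years, and so $K=10^5$ if 1\%
are suitable.  Allow $10^6$ years for travel at $10^{-3}c$, and another
$10^6$ years for starting out and filling a colony.  Using the window
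from 2 to 3 million years ago, we have $\kappa\ge e^{-3}$, and
Eq.~(\ref{eq:estimate}) still gives $R\ge5\times10^6p$.  These colonies
need last only a few million years.

Even an instantaneous onset does not help if we count the observers who
come afterward.  Consider a galaxy in which at most $K$ civilizations
ever arise, at dates $t_1\le t_2\le\cdots$ with any joint distribution.
Suppose that if none of its predecessors spreads, each has probability
at least $p$ of doing so, given its own date and their dates and fates.
Suppose that from $t_c$ to $t_c+T$ after the date of the first one that
spreads, the galaxy has at least $K\nu$ colonists born per year, of
whatever ancestry.  Finally, let the weight in this galaxy depend only
on time, with
\begin{equation}
e^{-\alpha u}w(t)\le w(t+u)\le w(t)\qquad\text{for $u\ge0$.}
\end{equation}
Then the expected weights $S$ and $L$ of all early natives and all
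colonists obey
\begin{equation}\label{eq:forward}
\frac SL\le\frac{\tau}{T_w}\left(1+\frac1{pK}\right),
\qquad T_w=\int_{t_c}^{t_c+T}e^{-\alpha u}\,du .
\end{equation}

The proof is a stopping argument of the kind used by Wald \cite{Wald}.
Let $I$ be the number of the first civilization that spreads, and let
$W=w(t_I)$.  If there is none, let $I=\infty$ and $W=0$.  Whether
civilization $i$ exists and has $i\le I$ is settled by its date and by
its predecessors, and in that case $I=i$ with probability at least $p$.
Thus
\begin{equation}
\langle W\rangle\ge p\,\Big\langle\sum_{i\le I}w(t_i)\Big\rangle .
\end{equation}
There are fewer than $K$ later civilizations, each with $w(t_i)\le W$.
Civilization $i$ has at most $N_S$ early natives, each with weight at
most $w(t_i)$.  So $S\le N_S(1/p+K)\langle W\rangle$.  On the other
hand $L\ge K\nu T_w\langle W\rangle$, and dividing gives
Eq.~(\ref{eq:forward}).

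Take $t_c=10^8$ years, $T=10^9$ years and $\alpha\le10^{-9}$ per year.
This allows equal weights, and also a weight falling as the inverse
cube of the scale factor after the first few billion years.  Then
$T_w>5\times10^8$ years, and $S/L<4\times10^{-6}$ for every
$p\ge10^{-9}$ and every history of origins.

Equation (\ref{eq:forward}) is within a factor of 2 of the best
possible.  Let all $K$ civilizations arise and produce their early
natives at once, with independent fates.  Let $w=e^{-\alpha t}$, and
let the colonists be as few as permitted.  Then
$S/L=(\tau/T_w)/[1-(1-p)^K]$, and the quantity in brackets is at most
the smaller of 1 and $pK$.

If in the same example $w$ dropped to zero before anyone had spread, no
colonists would be counted at all.  So there is a way out here, but it
needs both a very sudden onset and a weighting that discards what
follows.

\subsection{The universe is too small}
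\label{sec:finite}

So far I have used ratios of expected numbers.  In a finite universe
one might instead choose a history first, and then choose an observer
within it.  The two procedures can differ greatly, because most
histories might have no colonists at all.

Let $N(H)$ be the total weight of observers in $H$.  Suppose that
adding one seed to any history changes $N$ by at most $C$, in either
direction.  In Olum's model $C$ is the size of a large civilization.
Under assumptions 1 and 2, with Eq.~(\ref{eq:quiet}) holding in every
quiet history, the second procedure gives, for any $M>0$,
\begin{equation}\label{eq:finite}
P(D_r\text{ and }N\ge M)\le\frac{\gamma}{\gamma+r},
\qquad\gamma=1+\frac{2C}{M}.
\end{equation}

To see this, let $Z$ be the probability that $N>0$, and let a prime
denote a sum over cells with $R\ge r$.  We apply Eq.~(\ref{eq:mecke})
as before, but now an observer belonging to $x$ carries an extra factor
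$1/N(H+x)$.  If $N(H+x)\ge M$, then
\begin{equation}
N(H)+C\le N(H+x)+2C\le\gamma N(H+x),
\end{equation}
and so
\begin{equation}
P(D_r\text{ and }N\ge M)\le\frac{\gamma}{Z}\sideset{}{'}\sum_z
w(z)A(z)\Big\langle\frac{Q_z}{N+C}\Big\rangle .
\end{equation}
For the colonists we use $N(H+x)\le N(H)+C$, which gives
\begin{equation}
P(\text{colonist})\ge\frac1Z\sideset{}{'}\sum_z
w(z)B(z)\Big\langle\frac{Q_z}{N+C}\Big\rangle .
\end{equation}
The second probability is at least $r/\gamma$ times the first.  Their
sum is at most 1, and Eq.~(\ref{eq:finite}) follows.

With $M=C$ the bound is $3/(3+r)$.  A finite universe therefore helps
only if its whole population is less than the effect of a single
civilization.  This makes precise Olum's remark that only a very thinly
populated one will do, and extends it to civilizations that interact.
If we enlarge the counted region so that $N$ grows without limit while
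$C$ stays fixed, we can let $\gamma\to1$ and recover
Eq.~(\ref{eq:main}).

\subsection{Colonists should be counted differently}

If a colonist counts for only $\epsilon$ of a native in the same cell,
$R$ is multiplied by $\epsilon$.  To remove the conflict for $p=0.1$
one needs $\epsilon\lesssim10^{-14}$, even for colonists who are
creatures like us living on planets like ours.

One might count societies rather than individuals, in the spirit of
Vilenkin \cite{Vilenkin}.  Nothing in the proof depends on the unit, so
let us count one for each origin and one for each founding of a colony.
Then $A=b_0$.  Suppose that seeds arise on each of the $K$ planets at a
steady rate $\kappa b_0$, and that a fraction $p$ of them settle the
earth, after a delay whose distribution does not depend on the date.
Then $B=\kappa pKb_0$ and $R=10^9\kappa p$.  In this version the
colonies need not last at all.

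The conflict does disappear if all the descendants of one seed count as
a single unit, however far apart they live.  The bound also says
nothing about observers who only appear to be early natives, such as
lost colonists or simulations.

\subsection{Almost no civilizations spread}

To bring $R$ down to 1 we need $\kappa p\lesssim10^{-15}$ for settlement
of the galaxy, and less than $10^{-19}$ for rapid settlement of other
galaxies.  Olum's favored solution was a combination of nine obstacles,
each passed one time in ten.  For lasting galactic settlement, fifteen
are needed.  One of them could be a hidden civilization that stops
others from spreading, while having few members itself.

This limit is different from those that follow from the absence of
visitors \cite{Hart,Armstrong,Kipping}.  Those constrain $\mu$, which
is proportional to $b_0p$, and so they can be satisfied by making life
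rare.  That does nothing to reduce $R$.

\subsection{We should not expect to be typical}

Ho and Monton \cite{HoMonton} object that the members of any
civilization could find some respect in which their position is
unexpected.  But here everyone applies the same test.  Given the
theory, $R(z)$ is fixed before anyone learns whether he or she is a
native, and by Eq.~(\ref{eq:main}) at most one observer in $1+r$ can
fail the test as badly as $r$.

A more serious reply is that a theory should be favored in proportion
to the number of observers it contains \cite{Olum:SIA}, or that we
should simply condition on the existence of someone with our
experiences \cite{Neal}.  Equation (\ref{eq:main}) remains true, but
the extra colonists then no longer count against a theory.  I have no
argument against those positions here.

\section{Conclusion}

A history in which the earth has been left alone could have been
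completed by a civilization arising here, or by one arising earlier
elsewhere and settling here.  The other civilizations and the
cosmological measure affect these two possibilities by the same factor.
What is left is a ratio that we can estimate from our own past, and it
favors the colonists by about $10^{15}p$.

So the conflict that Olum found is not an artifact of ignoring
competition, of his way of counting, or of gradual cosmic evolution.
Unless the universe is very thinly populated, or our epoch and the
measure are both very special, either lasting settlement of the galaxy
almost never happens or we are wrong to regard ourselves as a random
sample from a class that includes the settlers.

\end{document}
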